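\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{{\mathbb{S}^n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of a classification theorem]{A short proof of the classification of solutions\\ of the conformal log Sobolev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank, K\"onig and Tang determined the nonnegative finite energy solutions of the Euler--Lagrange equation of Beckner's conformally invariant logarithmic Sobolev inequality on the sphere. We give a short, elementary and self-contained proof of their theorem in all dimensions. A single $L^2$ inequality replaces both the small volume and the strong maximum principle, and a center of mass argument replaces the classification lemma of Li and Zhu. Beckner's inequality itself is not used.
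\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $n\geq 1$ and let $\Sph\subset\R^{n+1}$ be the unit sphere with its surface measure. Beckner \cite{Be1992,Be1997} proved the sharp, conformally invariant inequality
\begin{equation}
\label{eq:beckner}
\iint_{\Sph\times\Sph}\frac{|f(\omega)-f(\eta)|^2}{|\omega-\eta|^n}\diff\omega\diff\eta
\geq C_n\int_\Sph f^2\ln\frac{f^2\,|\Sph|}{\|f\|_2^2}\diff\omega \,,
\end{equation}
where
\begin{equation}
\label{eq:const}
C_n=\frac4n\,\frac{\pi^{n/2}}{\Gamma(n/2)}=\frac2n\,|\mathbb S^{n-1}| \,.
\end{equation}
This paper is about the associated Euler--Lagrange equation
\begin{equation}
\label{eq:main}
P.V.\int_\Sph\frac{u(\omega)-u(\eta)}{|\omega-\eta|^n}\diff\eta=C_n\,u(\omega)\ln u(\omega)
\qquad\text{in}\ \Sph ,
\end{equation}
with the convention $0\ln 0=0$. To give its weak form, we write
$$
\E[f,g]:=\frac12\iint_{\Sph\times\Sph}\frac{(f(\omega)-f(\eta))(g(\omega)-g(\eta))}{|\omega-\eta|^n}\diff\omega\diff\eta
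$$
and let $\D$ be the space of real $f\in L^2(\Sph)$ with $\E[f,f]<\infty$. A function $0\leq u\in\D$ is a \emph{weak solution} of \eqref{eq:main} if
\begin{equation}
\label{eq:weak}
\E[\varphi,u]=C_n\int_\Sph\varphi\,u\ln u\diff\omega
\qquad\text{for all}\ \varphi\in\D \,.
\end{equation}
(The integral on the right converges absolutely; see Section \ref{sec:log}.) Our purpose is to give a simple proof of the following theorem of Frank, K\"onig and Tang \cite[Theorem 1]{FrKoTa}.

\begin{theorem}
\label{thm:main}
If $u\in\D$ is a nonnegative weak solution of \eqref{eq:main} and $u\not\equiv0$, then there is a $\zeta\in\R^{n+1}$ with $|\zeta|<1$ such that, almost everywhere,
\begin{equation}
\label{eq:bubble}
u(\omega)=\left(\frac{\sqrt{1-|\zeta|^2}}{1-\zeta\cdot\omega}\right)^{n/2}.
\end{equation}
\end{theorem}

The proof in \cite{FrKoTa} runs the method of moving spheres in the energy space. Besides conformal invariance, it has three main ingredients. The first is a small volume maximum principle, which is deduced from the sharp inequality \eqref{eq:beckner}. The second is a strong maximum principle for weak supersolutions with rough potentials. The third is the characterization of the functions \eqref{eq:bubble} by their symmetries, due to Li and Zhu \cite{LiZh}, in the version for measures proved by Frank and Lieb \cite{FrLi}.

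We too compare a solution with a continuous family of its reflections, but we need none of these three ingredients. Let $\bar u$ be the reflection of a solution $u$ in the hyperplane $e^\perp$, and let $v$ and $p$ be the positive and the negative part of $u-\bar u$ on the hemisphere $\{\omega\cdot e>0\}$. Testing the equation with $v$, we shall find
\begin{equation}
\label{eq:key}
\|v\|_2^2+\frac{n}{2^{n+1}}\left(\int_\Sph p\;\omega\cdot e\diff\omega\right)\left(\int_\Sph v\;\omega\cdot e\diff\omega\right)
\leq A\,\|v\|_2\int_\Sph uv\diff\omega
\end{equation}
with $A$ depending only on $n$. The second term on the left comes from the nonlocal interaction between $v$ and $p$, of which only the sign is used in \cite[Lemma 7]{FrKoTa}. This term is \emph{linear} in $v$, while the right side is quadratic. As long as $p$ stays away from zero in $L^2$, it therefore prevents $v$ from emerging continuously from zero. We never need to know that $p$ is positive almost everywhere, which is why no strong maximum principle appears. The resulting symmetries show that a solution with vanishing center of mass is invariant under all reflections, and hence constant.

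\subsection{Background}

The classification of positive solutions of conformally invariant equations by reflection methods goes back to Gidas, Ni and Nirenberg \cite{GiNiNi} and to Caffarelli, Gidas and Spruck \cite{CaGiSp}. Li and Zhu \cite{LiZh} developed the approach by moving spheres. The integral equations related to the Hardy--Littlewood--Sobolev inequality, of which \eqref{eq:main} is an endpoint case, were treated by Chen, Li and Ou \cite{ChLiOu} and by Li \cite{Li04}.

After \cite{FrKoTa}, Chen and Zhou \cite{ChZh} classified the Dini continuous solutions of the Euclidean counterpart of \eqref{eq:main}, using moving planes and the Euclidean form of \eqref{eq:beckner}. Arora and Giacomoni \cite{ArGi} adapted that approach to a logarithmic Choquard equation. Both works concern pointwise solutions. Fern\'andez and Salda\~na \cite{FeSa} classified weak solutions on $\R^n$ by reducing the problem to Theorem \ref{thm:main}.

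Several of our devices have precedents. Moving the reflections by means of an integral inequality is the idea of \cite{ChLiOu}, and the test function $v$ is the one used in \cite{JaWe,FrKoTa}. The interaction with the region where the difference has the good sign is exploited pointwise in \cite{Li04} and in quantitative maximum principles for antisymmetric functions; see, for instance, \cite{DiPoThVa}. Our substitute for \eqref{eq:beckner}, Lemma \ref{lem:log}, is proved by cutting off the kernel at a radius that depends on the point. This follows Hedberg \cite{Hed} and Brezis's proof of the fractional Sobolev inequality (see \cite[Chapter 15]{Po}, and compare \cite{SaVa}). Lemma \ref{lem:conf} is \cite[Lemma 2]{FrKoTa}; we reprove it without spherical harmonics, by a ground state substitution as in \cite{FrLiSe}. Finally, the normalization of the center of mass is in the spirit of Hersch \cite{Her} and of \cite{FrLi2012}, and the successive use of orthogonal reflections is familiar from the work of Lopes \cite{Lo}. What we add is inequality \eqref{eq:key} and the observation that, together with conformal invariance, it suffices for the whole classification.

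\subsection{Notation}

From now on, a \emph{solution} is a nonnegative weak solution of \eqref{eq:main}. Integrals without a specified domain are over $\Sph$, and relations between functions hold almost everywhere. We write $a_\pm=\max\{\pm a,0\}$ and $\ln_+a=\ln\max\{a,1\}$. Note that $f\in\D$ implies $f_\pm\in\D$. Given $e\in\Sph$, we put
$$
\omega_e:=\omega\cdot e \,,\qquad
\Sigma:=\{\omega\in\Sph:\ \omega_e>0\} \,,\qquad
\bar\omega:=R_e\,\omega:=\omega-2\omega_e\,e \,,
$$
and $\bar f:=f\circ R_e$.

\section{Preliminaries}

This section collects the facts about conformal maps and about the kernel $|\omega-\eta|^{-n}$ that we need, and derives from them the conformal invariance of \eqref{eq:main}.

\subsection{Conformal maps}

Let $L$ be a linear map of $\R\times\R^{n+1}$ which preserves the form $\langle(x_0,x),(y_0,y)\rangle=x_0y_0-x\cdot y$ and the cone $\{x_0>|x|\}$. Then
$$
L(1,\omega)=h(\omega)\,(1,\Phi(\omega))
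$$
defines a function $h>0$ and a diffeomorphism $\Phi$ of $\Sph$. The maps $\Phi$ so obtained form the M\"obius group, and we call them \emph{conformal maps}.

Writing $L^{-1}(1,0)=(1,\zeta)/\sqrt{1-|\zeta|^2}$ with $|\zeta|<1$, we find that $h(\omega)=(1-\zeta\cdot\omega)/\sqrt{1-|\zeta|^2}$. Since $2\langle(1,\omega),(1,\eta)\rangle=|\omega-\eta|^2$, we also have $|\omega-\eta|^2=h(\omega)h(\eta)|\Phi(\omega)-\Phi(\eta)|^2$. Hence the Jacobian of $\Phi$ is $J_\Phi=h^{-n}$, so that
\begin{equation}
\label{eq:jac}
J_\Phi(\omega)^{1/2}=\left(\frac{\sqrt{1-|\zeta|^2}}{1-\zeta\cdot\omega}\right)^{n/2}
\end{equation}
and
\begin{equation}
\label{eq:dist}
|\Phi(\omega)-\Phi(\eta)|^n=J_\Phi(\omega)^{1/2}J_\Phi(\eta)^{1/2}\,|\omega-\eta|^n \,.
\end{equation}
We set $f_\Phi:=J_\Phi^{1/2}\,f\circ\Phi$. Then $\|f_\Phi\|_2=\|f\|_2$ and $(f_\Phi)_\Psi=f_{\Phi\circ\Psi}$.

For $e\in\Sph$ and $t\in\R$, the hyperbolic rotation by $t$ in the plane spanned by $(1,0)$ and $(0,e)$ gives the \emph{dilation} $\Phi_{t,e}$. It fixes $\pm e$ and, for $s\in\R$ and unit vectors $\theta\perp e$,
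\begin{equation}
\label{eq:dil}
\Phi_{t,e}\left(\frac{\theta}{\cosh s}+e\tanh s\right)=\frac{\theta}{\cosh(s+t)}+e\tanh(s+t) \,.
\end{equation}
In particular, $\Phi_{t,e}$ commutes with $R_{e'}$ if $e'\perp e$. For $f\in L^2(\Sph)$, the map $t\mapsto f_{\Phi_{t,e}}$ is continuous into $L^2(\Sph)$. This is clear for continuous $f$ and follows in general by density.

\subsection{Two integrals}

The distance $\rho=|\omega-\eta|$ from a fixed point $\omega$ is distributed under $\diff\eta$ as $|\mathbb S^{n-1}|\,\rho^{n-1}(1-\rho^2/4)^{(n-2)/2}\diff\rho$ on $(0,2)$. By \eqref{eq:const}, it follows that
\begin{equation}
\label{eq:tail1}
\Lambda(r):=\int_{|\omega-\eta|>r}\frac{\diff\eta}{|\omega-\eta|^n}=C_n\ln r^{-n/2}+\gamma(r)
\qquad\text{for}\ 0<r\leq1 \,,
\end{equation}
where $\gamma$ is continuous on $[0,1]$. It also follows that we can fix $K\geq\max|\gamma|$, depending only on $n$, such that
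\begin{equation}
\label{eq:tail2}
2\left(\int_{|\omega-\eta|>r}\frac{\diff\eta}{|\omega-\eta|^{2n}}\right)^{1/2}\leq K\,r^{-n/2}
\qquad\text{for}\ 0<r\leq1 \,.
\end{equation}

\subsection{Conformal invariance}

\begin{lemma}
\label{lem:conf}
If $u$ is a solution and $\Phi$ is a conformal map, then $u_\Phi$ is a solution.
\end{lemma}

\begin{proof}
We abbreviate $b:=J_\Phi^{1/2}$, which is smooth and positive.

\emph{Step 1.} We show that
\begin{equation}
\label{eq:b}
\int\frac{b(\omega)-b(\eta)}{|\omega-\eta|^n}\diff\eta=C_n\,b(\omega)\ln b(\omega) \,.
\end{equation}
Fix $\omega$ and let $B_\epsilon:=\{\eta\in\Sph:|\omega-\eta|\leq\epsilon\}$. By \eqref{eq:dist} and the substitution $\xi=\Phi(\eta)$,
$$
\int_{B_\epsilon^c}\frac{b(\omega)-b(\eta)}{|\omega-\eta|^n}\diff\eta
=b(\omega)\left(\Lambda(\epsilon)-\int_{\Phi(B_\epsilon)^c}\frac{\diff\xi}{|\Phi(\omega)-\xi|^n}\right).
$$
Again by \eqref{eq:dist}, the set $\Phi(B_\epsilon)$ lies between two caps centered at $\Phi(\omega)$ with radii $b(\omega)^{2/n}\epsilon\,(1+O(\epsilon))$. So by \eqref{eq:tail1} the last integral equals $\Lambda(\epsilon)-C_n\ln b(\omega)+o(1)$, and \eqref{eq:b} follows as $\epsilon\to0$.

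\emph{Step 2.} Let $f\in\D$ and $F:=f\circ\Phi$, so that $f_\Phi=bF$. We have the algebraic identity
\begin{align*}
(f_\Phi(\omega)-f_\Phi(\eta))^2
&=b(\omega)b(\eta)\,(F(\omega)-F(\eta))^2\\
&\quad+(b(\omega)-b(\eta))\left(b(\omega)F(\omega)^2-b(\eta)F(\eta)^2\right),
\end{align*}
which we integrate against $\frac12|\omega-\eta|^{-n}$. By \eqref{eq:dist} and a change of variables, the first term on the right gives $\E[f,f]$. The second term is absolutely integrable, since $b$ is Lipschitz and $F\in L^2(\Sph)$. By symmetry and \eqref{eq:b} it gives $C_n\int f_\Phi^2\ln b$. Thus $f_\Phi\in\D$ and, by polarization,
$$
\E[f_\Phi,g_\Phi]=\E[f,g]+C_n\int f_\Phi\,g_\Phi\ln b
\qquad\text{for all}\ f,g\in\D \,.
$$
For $\varphi\in\D$, equation \eqref{eq:weak} and a change of variables now yield
$$
\E[\varphi_\Phi,u_\Phi]=C_n\int\varphi_\Phi\,u_\Phi\left(\ln(u\circ\Phi)+\ln b\right)=C_n\int\varphi_\Phi\,u_\Phi\ln u_\Phi \,.
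$$
Every $\psi\in\D$ is of the form $\varphi_\Phi$ with $\varphi=\psi_{\Phi^{-1}}\in\D$, so $u_\Phi$ is a solution.
\end{proof}

\section{An inequality for antisymmetric differences}

In this section we fix $e\in\Sph$ and prove \eqref{eq:key}. We state the result in the form in which it will be applied.

\begin{proposition}
\label{prop:gap}
There is a constant $A>0$, depending only on $n$, with the following property. Let $u$ be a solution and put $v:=\1_\Sigma(u-\bar u)_+$ and $p:=\1_\Sigma(u-\bar u)_-$. If $v\not\equiv0$, then
\begin{equation}
\label{eq:gap}
\big\|(Au-q\,\omega_e)_+\big\|_{L^2(\Sigma)}\geq1 \,,
\qquad\text{where}\quad
q:=\frac{n}{2^{n+1}}\,\frac{\int p\,\omega_e}{\|v\|_2}\geq 0 \,.
\end{equation}
\end{proposition}

The proof, given in Section \ref{sec:gapproof}, combines two elementary lower bounds on $\E$.

\subsection{A logarithmic bound}
\label{sec:log}

In the first bound it matters that the coefficient on the left is exactly $C_n$. The value of the constant $K$ from \eqref{eq:tail2} is irrelevant.

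\begin{lemma}
\label{lem:log}
If $0\leq v\in\D$ and $0\leq m\in L^2(\Sph)$, then
$$
C_n\int v^2\ln_+m\leq\E[v,v]+K\|v\|_2^2+K\|v\|_2\int mv \,.
$$
\end{lemma}

\begin{proof}
We claim that for almost every $\omega$,
\begin{equation}
\label{eq:pointwise}
\int\frac{(v(\omega)-v(\eta))_+^2}{|\omega-\eta|^n}\diff\eta
\geq v(\omega)^2\left(C_n\ln_+m(\omega)-K\right)-K\|v\|_2\,m(\omega)v(\omega) \,.
\end{equation}
If $m(\omega)\leq1$, the right side is nonpositive. Otherwise, let $r:=m(\omega)^{-2/n}<1$. Since $(x-y)_+^2\geq x^2-2xy$ for $x,y\geq0$, the left side is at least
$$
v(\omega)^2\Lambda(r)-2v(\omega)\int_{|\omega-\eta|>r}\frac{v(\eta)}{|\omega-\eta|^n}\diff\eta \,,
$$
and \eqref{eq:pointwise} follows from \eqref{eq:tail1}, the Schwarz inequality and \eqref{eq:tail2}. By symmetry, the integral of the left side of \eqref{eq:pointwise} over $\omega$ is $\E[v,v]$. This proves the lemma.
\end{proof}

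Taking $v=m=|f|$ shows that $f^2\ln_+|f|$ is integrable for $f\in\D$. Since $|\varphi\,u\ln u|\leq|\varphi|+\varphi^2\ln_+|\varphi|+u^2\ln_+u$, the integral in \eqref{eq:weak} converges absolutely, as claimed in the introduction.

\subsection{Splitting an antisymmetric function}

The second bound sharpens \cite[Lemma 7]{FrKoTa}, in the case of a hemisphere, by retaining the interaction term.

\begin{lemma}
\label{lem:split}
Let $w\in\D$ satisfy $\bar w=-w$. Then $v:=\1_\Sigma w_+$ and $p:=\1_\Sigma w_-$ belong to $\D$, and
$$
\E[v,w]\geq\E[v,v]+\frac{n}{2^{n+1}}\left(\int p\,\omega_e\right)\left(\int v\,\omega_e\right).
$$
\end{lemma}

\begin{proof}
For $\omega,\eta\in\Sigma$ we have $|\omega-\eta|^2+4\omega_e\eta_e=|\omega-\bar\eta|^2\leq4$. The mean value theorem for $x\mapsto x^{-n/2}$ therefore gives
\begin{equation}
\label{eq:kernel}
\frac1{|\omega-\eta|^n}-\frac1{|\omega-\bar\eta|^n}\geq\frac{n}{2^{n+1}}\,\omega_e\,\eta_e\geq0 \,.
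\end{equation}
Using $2x^2\leq(x-y)^2+(x+y)^2$ and $w(\bar\eta)=-w(\eta)$, we infer that
$$
\frac{2w(\omega)^2}{|\omega-\bar\eta|^n}\leq\frac{(w(\omega)-w(\eta))^2}{|\omega-\eta|^n}+\frac{(w(\omega)-w(\bar\eta))^2}{|\omega-\bar\eta|^n} \,.
$$
The right side is integrable over $\Sigma\times\Sigma$. Hence the contribution of $\Sigma\times\Sigma^c$ to the energy of $\1_\Sigma w$ is finite, so $\1_\Sigma w\in\D$ and therefore $v,p\in\D$.

If $f,g\in\D$ are nonnegative and $fg=0$, then $\E[f,g]=-\iint f(\omega)g(\eta)|\omega-\eta|^{-n}\diff\omega\diff\eta$. Applying this to the decomposition $w=v-\bar v-p+\bar p$, we obtain
\begin{align*}
\E[v,w]&=\E[v,v]+\iint_{\Sigma\times\Sigma}\frac{v(\omega)v(\eta)}{|\omega-\bar\eta|^n}\diff\omega\diff\eta\\
&\quad+\iint_{\Sigma\times\Sigma}v(\omega)p(\eta)\left(\frac1{|\omega-\eta|^n}-\frac1{|\omega-\bar\eta|^n}\right)\diff\omega\diff\eta \,.
\end{align*}
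We drop the first double integral and use \eqref{eq:kernel} in the second.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}}
\label{sec:gapproof}

Define $M$ by $C_n\ln M=C_n+K+1$ and let $A:=KM$. Both $u$ and $\bar u$ are solutions, and $v\in\D$ by Lemma \ref{lem:split} with $w=u-\bar u$. On the set where $v>0$ we have $u>\bar u\geq0$, and the convexity of $x\mapsto x\ln x$ gives
$$
u\ln u-\bar u\ln\bar u\leq(1+\ln u)\,v\leq\big(\ln_+(Mu)+1-\ln M\big)\,v \,.
$$
We test the equations for $u$ and $\bar u$ with $v$, subtract, and apply Lemma \ref{lem:log} with $m=Mu$. This yields
\begin{align*}
\E[v,u-\bar u]&\leq C_n\int v^2\ln_+(Mu)-(K+1)\|v\|_2^2\\
&\leq\E[v,v]-\|v\|_2^2+A\,\|v\|_2\int uv \,.
\end{align*}
Together with Lemma \ref{lem:split}, this proves \eqref{eq:key}. If $v\not\equiv0$, we divide \eqref{eq:key} by $\|v\|_2$ and obtain
$$
\|v\|_2\leq\int_\Sigma(Au-q\,\omega_e)\,v\leq\big\|(Au-q\,\omega_e)_+\big\|_{L^2(\Sigma)}\,\|v\|_2 \,,
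$$
which is \eqref{eq:gap}. \qed

\section{Symmetry by a continuity argument}

We now show that in each direction some dilate of a solution is symmetric. This is the moving spheres step. We keep the hemisphere $\Sigma$ fixed and move the solution instead.

\begin{proposition}
\label{prop:sym}
Let $u\not\equiv0$ be a solution and let $e\in\Sph$. Then $u_{\Phi_{t,e}}$ is invariant under $R_e$ for some $t\in\R$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:conf}, each $u_t:=u_{\Phi_{t,e}}$ is a solution. Let $v_t$, $p_t$ and, if $v_t\not\equiv0$, $q_t$ be associated with $u_t$ as in Proposition \ref{prop:gap}. The functions $u_t$, $v_t$ and $p_t$ depend continuously on $t$ in $L^2(\Sph)$, so the set
$$
Z:=\{t\in\R:\ v_t\equiv0\}
$$
is closed. By \eqref{eq:dil},
$$
\int_\Sigma u_t^2=\int_{\{\omega_e>\tanh t\}}u^2\ \longrightarrow\
\begin{cases}
0&\text{as}\ t\to+\infty \,,\\
\|u\|_2^2&\text{as}\ t\to-\infty \,.
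\end{cases}
$$
If $t\notin Z$, then $\int_\Sigma u_t^2\geq A^{-2}$ by \eqref{eq:gap}. If $t\in Z$, then $u_t\leq\bar u_t$ on $\Sigma$ and so $\int_\Sigma u_t^2\leq\frac12\|u\|_2^2$. Thus $Z$ is neither empty nor all of $\R$. Consequently, there are $t\in Z$ and $t_j\notin Z$ with $t_j\to t$.

We claim that $p_t\equiv0$. Otherwise $\int p_{t_j}\,\omega_e\to\int p_t\,\omega_e>0$ while $\|v_{t_j}\|_2\to0$, so that $q_{t_j}\to\infty$. By \eqref{eq:gap},
$$
1\leq\big\|(Au_{t_j}-q_{t_j}\omega_e)_+\big\|_{L^2(\Sigma)}
\leq A\,\|u_{t_j}-u_t\|_2+\big\|(Au_t-q_{t_j}\omega_e)_+\big\|_{L^2(\Sigma)} \,.
$$
The first term on the right tends to zero by continuity. The second does so by dominated convergence, because $\omega_e>0$ on $\Sigma$. This contradiction shows that $v_t\equiv p_t\equiv0$, that is, $u_t=\bar u_t$.
\end{proof}

\section{Proof of the main result}

It remains to apply Proposition \ref{prop:sym} twice: first to center the solution, and then to show that the centered solution is constant.

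\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.} We apply Proposition \ref{prop:sym} successively in the coordinate directions $e_1,\ldots,e_{n+1}$, each time replacing the solution by its symmetric dilate. Since $\Phi_{t,e_k}$ commutes with $R_{e_j}$ for $j\neq k$, each step preserves the symmetries obtained before. We arrive at a conformal map $\Phi$ such that the solution $U:=u_\Phi\not\equiv0$ is even in every coordinate. In particular,
\begin{equation}
\label{eq:center}
\int U(\omega)^2\,\omega\diff\omega=0 \,.
\end{equation}

\emph{Step 2.} Let $e\in\Sph$ be arbitrary and consider
$$
\mu(t):=\int U_{\Phi_{t,e}}(\omega)^2\,\omega_e\diff\omega=\int U(\xi)^2\;e\cdot\Phi_{-t,e}(\xi)\diff\xi \,.
$$
By \eqref{eq:dil}, $\mu$ is strictly decreasing, and $\mu(0)=0$ by \eqref{eq:center}. Proposition \ref{prop:sym} provides a $t$ for which $U_{\Phi_{t,e}}$ is invariant under $R_e$. For this $t$ we have $\mu(t)=0$, so $t=0$.

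Thus $U$ is invariant under all reflections $R_e$, and hence under the group $O(n+1)$ that they generate. Averaging over this group shows that $U$ equals a constant $c>0$ almost everywhere. Equation \eqref{eq:weak} with $\varphi=1$ gives $c\ln c=0$, so $c=1$. Therefore $u=U_{\Phi^{-1}}=J_{\Phi^{-1}}^{1/2}$, which by \eqref{eq:jac} has the form \eqref{eq:bubble}.
\end{proof}

\end{document}
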